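\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
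\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$h$-vectors of Cohen--Macaulay domains]{The $h$-vectors of Cohen--Macaulay domains increase on average up to the middle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D40, 13H10; Secondary 05E40, 11B30, 14H50, 52B20}
\keywords{Cohen--Macaulay domain, $h$-vector, unimodality, nearly Gorenstein ring, generic linear section, monomial curve, sumset}

\begin{document}

\begin{abstract}
Let $(h_0,\ldots,h_s)$ be the $h$-vector of a standard graded Cohen--Macaulay domain over an algebraically closed field of characteristic zero. We prove that $kh_{k+1}\geq\min\{h_1+\cdots+h_k,\ h_{k+1}+\cdots+h_s\}$ for $1\leq k<s$. Consequently the averages $(h_1+\cdots+h_k)/k$ are nondecreasing up to $k=\lceil s/2\rceil$. We show that this, together with $h_1\geq 0$, generates all homogeneous linear inequalities on the first half of such $h$-vectors. It also follows that every such $h$-vector is unimodal up to a factor linear in the position, and we show that our factor is within a factor of two of the best possible. For nearly Gorenstein domains, the averages taken from the other end are nondecreasing as well. No assumption on the singularities is needed. The proof rests on an isoperimetric inequality for subspaces of a field extension, which also extends an inequality of Lev on iterated sumsets to cyclic groups of prime order.
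\end{abstract}

\maketitle

\section{Introduction}

Let $R=\bigoplus_{j\geq0}R_j$ be a $d$-dimensional standard graded Cohen--Macaulay algebra over a field $\kk$, with homogeneous maximal ideal $\m_R$ and graded canonical module $\omega_R$. Write its Hilbert series as $(h_0+h_1t+\cdots+h_st^s)/(1-t)^d$ with $h_s\neq0$. The sequence $h(R)=(h_0,\ldots,h_s)$ is the \emph{$h$-vector} of $R$, and $s$ is its \emph{socle degree}. The $h$-vector is \emph{unimodal} if it first weakly increases and then weakly decreases. The ring $R$ is \emph{nearly Gorenstein} if $\m_R$ is contained in the \emph{canonical trace ideal} $\tr_R(\omega_R)$, the sum of the images of all homomorphisms $\omega_R\to R$ \cite{HHS19}.

The $h$-vectors of Cohen--Macaulay algebras are characterized by Macaulay's growth condition, and they need not be unimodal even in the Gorenstein case \cite{S78}. Much less is known for domains. In 1989 Stanley conjectured that the $h$-vector of a Cohen--Macaulay domain is log-concave \cite[Conjecture~4~(a)]{S89}, and Hibi conjectured that it is \emph{flawless}, that is, $h_0\leq\cdots\leq h_{\lfloor s/2\rfloor}$ and $h_i\leq h_{s-i}$ for $i\leq s/2$ \cite{H89}. Niesi and Robbiano disproved Hibi's conjecture \cite{NR93}. Ferroni recently showed that unimodality fails even for standard graded Ehrhart rings \cite{F26}. The following restricted version is due to Hibi and Stanley in the Gorenstein case, and to Hibi and Miyashita in general.

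\begin{conjecture}[{\cite[Conjecture~1.5]{H89}, \cite{S89}, \cite[Conjecture~1.3]{HM26}}]\label{conj:main}
The $h$-vector of a standard graded domain is unimodal if the domain is Gorenstein or, more generally, nearly Gorenstein.
\end{conjecture}

Adiprasito, Papadakis, and Petrotou proved this for Gorenstein Ehrhart rings \cite{APP25} (see also \cite{AKOPP26}). Hibi and Miyashita proved it for nearly Gorenstein Ehrhart rings, for $F$-pure rings of characteristic two, and for domains of dimension at least two with $h_1-h_s\leq1$ \cite{HM26}. Except for the last, these results depend on the Frobenius map in characteristic two.

From now on, \emph{$\kk$ is algebraically closed of characteristic zero}. For an arbitrary Cohen--Macaulay domain there are two classical families of linear inequalities:
\begin{align}
 h_0+\cdots+h_k&\leq h_{s-k}+\cdots+h_s &&(0\leq k\leq s),\label{eq:stanley}\\
 h_1+\cdots+h_k&\leq h_{j+1}+\cdots+h_{j+k} &&(j\geq0,\ j+k<s).\label{eq:harris}
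\end{align}
The first is due to Stanley \cite{S91}. The second comes from the uniform position principle of Castelnuovo theory \cite{Har82} (see \cite{S91}). They place no limit on the depth of a valley. For instance, $(1,a,b,a,b,a,1)$ satisfies both for all $b\geq a\geq1$.

Our first theorem gives such a limit for every Cohen--Macaulay domain.

\begin{maintheorem}\label{thm:A}
Let $R$ be a standard graded Cohen--Macaulay domain over $\kk$ with $h$-vector $(h_0,\ldots,h_s)$, where $s\geq1$, and set $r=\lceil s/2\rceil$.
\begin{enumerate}
\item For every $k$ with $1\leq k<s$,
\[
 k\,h_{k+1}\geq\min\{h_1+\cdots+h_k,\ h_{k+1}+\cdots+h_s\}.
\]
\item The averages are nondecreasing up to the middle:
\[
 h_1\leq\frac{h_1+h_2}{2}\leq\cdots\leq\frac{h_1+\cdots+h_r}{r}.
\]
\item If $1\leq i\leq j\leq s-i$, then $h_1+\cdots+h_i\leq 2i\,h_j$.
\end{enumerate}
\end{maintheorem}

Parts~(2) and~(3) are averaged forms of the two halves of Hibi's flawlessness conjecture. Part~(1) has the following immediate consequence.

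\begin{corollary}\label{cor:valley}
In the situation of Theorem~\ref{thm:A}, we have $\min\{h_i,h_j\}\leq k\,h_{k+1}$ whenever $1\leq i<k+1<j\leq s$.
\end{corollary}

Ehrhart rings are Cohen--Macaulay domains \cite[Theorem~6.3.5]{BH98}. Taking $\kk=\CC$, we see that these inequalities hold for the $h^*$-vector of every lattice polytope with the integer decomposition property.

For nearly Gorenstein domains the averages also increase from the right. This is the averaged form of Conjecture~\ref{conj:main}, and the turning point $\lceil s/2\rceil$ is the one found in \cite{HM26} for Ehrhart rings.

\begin{maintheorem}\label{thm:B}
Let $R$ be a standard graded nearly Gorenstein domain over $\kk$ with $h$-vector $(h_0,\ldots,h_s)$. Then
\[
 h_j\geq\frac{h_1+\cdots+h_{j-1}}{j-1}\quad\bigl(2\leq j\leq\lceil s/2\rceil\bigr),
 \qquad
 h_j\geq\frac{h_{j+1}+\cdots+h_s}{s-j}\quad\bigl(\lceil s/2\rceil\leq j<s\bigr).
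\]
\end{maintheorem}

Our third theorem shows that Theorem~\ref{thm:A}~(2) is a complete list of linear inequalities for the first half of the $h$-vector, and that the factor $k$ in Corollary~\ref{cor:valley} is at most twice the best possible.

\begin{maintheorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Fix $s\geq2$ and set $r=\lceil s/2\rceil$. Consider the vectors $(h_1,\ldots,h_r)$ of all standard graded Cohen--Macaulay domains over $\kk$ of socle degree $s$. The closed convex cone that they generate is the simplicial cone
\[
 \Bigl\{y\in\RR^r:\ 0\leq y_1\leq\frac{y_1+y_2}{2}\leq\cdots\leq\frac{y_1+\cdots+y_r}{r}\Bigr\}.
\]
\item For every $k\geq2$ and every $\delta>0$ there is a standard graded Cohen--Macaulay domain over $\kk$ with $\min\{h_k,h_{k+2}\}>(\lceil k/2\rceil-\delta)\,h_{k+1}$.
\end{enumerate}
In both parts it suffices to use coordinate rings of projective monomial curves.
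\end{maintheorem}

We do not decide Conjecture~\ref{conj:main} itself, and the rings used for Theorem~\ref{thm:C} are not claimed to be Gorenstein. This leaves the following question.

\begin{question}
Which closed convex cone is generated by the $h$-vectors of standard graded Gorenstein domains over $\kk$ of socle degree $s$?
\end{question}

The closest earlier results that we know belong to additive combinatorics. For a finite set $A$ in an abelian group, let $kA$ be the set of sums of $k$ elements of $A$. Lev proved that $(|kA|-1)/k$ is nondecreasing when $A\subset\ZZ$ \cite{Lev96} (see also \cite{GMR10}). His argument uses the ordering of the integers. Our problem is analogous to the case of $\ZZ/p\ZZ$, where no ordering is available. There Gyarmati, Konyagin, and Ruzsa obtained Lev's inequality between $2A$ and $3A$ for sets of sufficiently small density \cite{GKR07}. Our method gives the inequality between $kA$ and $(k+1)A$ for every $k$ with $|kA|\leq(p+1)/2$ (Corollary~\ref{cor:prime}).

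In Section~\ref{sec:sections} we cut $R$ by generic linear forms and express $h(R)$ through the powers of a subspace of a field extension. Section~\ref{sec:pencils} contains the isoperimetric inequality on which the paper rests. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced from it in Section~\ref{sec:inequalities}, and Section~\ref{sec:curves} constructs the monomial curves for Theorem~\ref{thm:C}.

\section{Generic linear sections and canonical modules}\label{sec:sections}

In this section, we translate the $h$-vector and the nearly Gorenstein property into linear algebra in a finite field extension $E/K$.

All subspaces of $E$ are $K$-subspaces, and their dimensions are taken over $K$. For subspaces $X$ and $Y$, let $XY$ be the span of the products $xy$ with $x\in X$ and $y\in Y$. Set $X^0=K$ and $(X:Y)=\{u\in E: uY\subseteq X\}$. We call $E/K$ \emph{minimal} if no field lies strictly between $K$ and $E$.

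Let $R$ be a standard graded Cohen--Macaulay domain over $\kk$ with socle degree $s\geq1$. Then $d\geq2$, because a standard graded domain of dimension at most one over an algebraically closed field is a polynomial ring. Set
\[
 H(k)=h_0+\cdots+h_k,\qquad e=H(s),
\]
where $h_k=0$ for $k>s$. Choose a basis $x_0,\ldots,x_N$ of $R_1$. Let $K=\kk(t_{ij})$, where the $t_{ij}$ with $1\leq i\leq d-1$ and $0\leq j\leq N$ are algebraically independent. Set $\theta_i=\sum_jt_{ij}x_j$ and
\[
 B=(R\otimes_\kk K)/(\theta_1,\ldots,\theta_{d-1}).
\]
The next lemma is a form of the classical fact that the monodromy group of a general linear section is doubly transitive (see \cite{Har82}). We include the proof.

\begin{lemma}\label{lem:section}
There are a minimal extension $E/K$ of degree $e$ and a subspace $V\subseteq E$ containing $1$ such that
\[
 B=\bigoplus_{k\geq0}V^k\tau^k\subseteq E[\tau,\tau^{-1}],\qquad \deg\tau=1.
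\]
Moreover, $\dim V^k=H(k)$ for every $k\geq0$.
\end{lemma}
\begin{proof}
Generic linear forms are part of a system of parameters, so $\theta_1,\ldots,\theta_{d-1}$ is a regular sequence. Hence $B$ is Cohen--Macaulay of dimension one and $\dim_KB_k=H(k)$.

Let $Y=\Proj R\subseteq\mathbb P^N$, and let $T$ be the affine space with coordinates $t_{ij}$. Consider the closed subscheme
\[
 I=\{(p,\theta)\in Y\times T:\ \theta_1(p)=\cdots=\theta_{d-1}(p)=0\}.
\]
It is the total space of a vector bundle on $Y$, so it is integral. The generic fiber of $I\to T$ is $\Proj B$, which is nonempty and zero-dimensional. Therefore $\Proj B=\Spec E$ for a field $E$ finite over $K$. Since $B$ has positive depth, it is a domain. Choose $0\neq\tau\in B_1$. Then $B[\tau^{-1}]=E[\tau,\tau^{-1}]$, and $V=B_1\tau^{-1}$ satisfies $B_k=V^k\tau^k$. For large $k$ we have $V^k=E$, so $[E:K]=e$.

It remains to prove minimality. The complement of the diagonal in $I\times_TI$ consists of the triples $(p,q,\theta)$ such that $p\neq q$ and each $\theta_i$ vanishes at $p$ and $q$. Two distinct points impose independent conditions on linear forms. Thus this complement is a vector bundle over an open subset of $Y\times Y$, and it is irreducible since $\kk$ is algebraically closed. Its generic fiber over $T$ is finite, so it has at most one point. Hence $\Spec(E\otimes_KE)$ has at most two points. In characteristic zero $E\otimes_KE$ is reduced, so it is a product of at most two fields.

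Suppose $K\subsetneq F\subsetneq E$. Comparing dimensions over $E$ shows that neither of the surjections $E\otimes_KE\to E\otimes_FE\to E$ is injective. Each of them therefore kills a factor, and $E\otimes_KE$ has at least three factors. This is a contradiction.
\end{proof}

For $j\geq0$, let $\Omega_j=\{u\in E:\Tr_{E/K}(uV^j)=0\}$, and set $\Omega_j=E$ for $j<0$. The trace form is nondegenerate, so
\begin{equation}\label{eq:omega}
 \dim\Omega_j=h_{j+1}+\cdots+h_s,\qquad V^i\Omega_j\subseteq\Omega_{j-i}\qquad(i,j\geq0).
\end{equation}
In particular, multiplication by a nonzero element of $\Omega_{s-1}$ embeds $V^k$ in $\Omega_{s-1-k}$, which recovers~\eqref{eq:stanley}. The nearly Gorenstein property gives embeddings in the opposite direction.

\begin{lemma}\label{lem:trace}
Let $G=\{g\in E: g\,\Omega_j\subseteq V^{s-j}\text{ for }0\leq j<s\}$. If $R$ is nearly Gorenstein, then $\dim G\geq2$.
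\end{lemma}
\begin{proof}
We have $H^1_{\m_B}(B)=E[\tau,\tau^{-1}]/B$. By graded local duality \cite[Theorem~3.6.19]{BH98},
\[
 \omega_B\cong\bigoplus_{j\in\ZZ}\Omega_j\tau^{-j}\subseteq E[\tau,\tau^{-1}].
\]
Also $\omega_B\cong(\omega_R\otimes_RB)(d-1)$ by \cite[Corollary~3.6.14]{BH98}. Thus the lowest component $\Omega_{s-1}\tau^{1-s}$ of $\omega_B$ is spanned by the image of the lowest component $[\omega_R]_{d-s}$ of $\omega_R$.

Let $\psi\colon\omega_R\to R$ be a homogeneous map sending $[\omega_R]_{d-s}$ into $R_1$. It induces a map $\omega_B\to B$ of degree $s$. After inverting $\tau$, this becomes an endomorphism of the free module $E[\tau,\tau^{-1}]$ of rank one. It is therefore multiplication by $g\tau^s$ for some $g\in E$, and $g\in G$.

Since $R$ is a domain, $[\tr_R(\omega_R)]_1$ is spanned by the spaces $\psi([\omega_R]_{d-s})$, with $\psi$ as above \cite[Lemma~2.1]{HM26}. By hypothesis $[\tr_R(\omega_R)]_1=R_1$. Hence $V\subseteq G\,\Omega_{s-1}$. If $G=Kg$ for some $g\in E$, then~\eqref{eq:omega} gives
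\[
 E=V^s\subseteq gV^{s-1}\Omega_{s-1}\subseteq g\,\Omega_0.
\]
This is impossible, because $\dim\Omega_0=e-1$.
\end{proof}

\section{Pencils and an isoperimetric inequality}\label{sec:pencils}

In this section, $E/K$ is any finite extension of fields of characteristic zero, and $e=[E:K]$. We bound $\dim VX-\dim X$ from below by studying the multiplication of $X$ by a \emph{pencil} in $V$, that is, a two-dimensional subspace $P\subseteq V$. Repeated multiplication or division by a pencil changes the dimension at most linearly.

\begin{lemma}\label{lem:linear}
Let $X\subseteq E$ be a subspace, let $P\subseteq E$ be a pencil, and set $\rho=\dim PX-\dim X$. For every $m\geq0$,
\[
 \dim P^mX\leq\dim X+m\rho,\qquad \dim(X:P^m)\geq\dim X-m\rho.
\]
\end{lemma}
\begin{proof}
Multiplying $P$ by a nonzero element of $E$ changes none of these dimensions, so we may assume that $P$ has a basis $1,\xi$. Then $P^{m+1}X=P^mX+\xi^mPX$. The subspace $\xi^mX$ of $P^mX$ has codimension $\rho$ in $\xi^mPX$. Hence $\dim P^{m+1}X\leq\dim P^mX+\rho$.

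Similarly, $(X:P^m)=\bigcap_{j=0}^m\xi^{-j}X$. This space lies in $\xi^{-m}X$, in which $\xi^{-m}X\cap\xi^{-m-1}X$ has codimension $\rho$. Hence $\dim(X:P^{m+1})\geq\dim(X:P^m)-\rho$. Both assertions follow by induction on $m$.
\end{proof}

The main step is the next lemma. It says that, for a general pencil in $V$, an element that multiplies $P^m$ into $X$ also controls all of $V^m$.

\begin{lemma}\label{lem:key}
Let $V,X\subseteq E$ be subspaces with $\dim V\geq2$, and let $m\geq1$. Choose a pencil $P\subseteq V$ for which $\dim(X:P^m)$ is as small as possible. Then
\[
 (X:P^m)\,P^m\,V^m\subseteq P^mX.
\]
\end{lemma}
\begin{proof}
Let $u\in(X:P^m)$, $0\neq z\in P$, and $y\in V$. In characteristic zero, $P^m$ and $V^m$ are spanned by the $m$th powers of the elements of $P$ and $V$, respectively. It therefore suffices to show that $uz^my^m\in P^mX$.

Complete $z$ to a basis $z,x$ of $P$. For $\eps\in K$, consider the linear map
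\[
 \Phi_\eps\colon E\longrightarrow(E/X)^{m+1},\qquad v\longmapsto\bigl(vz^{m-j}(x+\eps y)^j\bigr)_{0\leq j\leq m}.
\]
In fixed bases, its entries are polynomials in $\eps$. For all but at most one $\eps\in K$, the elements $z$ and $x+\eps y$ span a pencil $P_\eps\subseteq V$, and then $\ker\Phi_\eps=(X:P_\eps^m)$. Set $n=\rank\Phi_0$. By the choice of $P$, we have $\rank\Phi_\eps\leq n$ for these infinitely many values of $\eps$.

Now regard $\eps$ as a variable. The minors of $\Phi_\eps$ of size $n+1$ vanish identically, while some minor of size $n$ is a unit in $K[[\eps]]$. Thus invertible row and column operations over $K[[\eps]]$ turn $\Phi_\eps$ into an identity block of size $n$ bordered by zeros. In particular, every element of $\ker\Phi_0$ lifts to the kernel of $\Phi_\eps$ over $K[[\eps]]$. We obtain a power series $u(\eps)\in E[[\eps]]$ with constant term $u$ such that all coefficients of
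\[
 w_j=u(\eps)\,z^{m-j}(x+\eps y)^j\qquad(0\leq j\leq m)
\]
belong to $X$. By the binomial theorem,
\[
 \sum_{j=0}^m\binom mj z^j(-x)^{m-j}\,w_j
 =u(\eps)\bigl(z(x+\eps y)-xz\bigr)^m=\eps^m u(\eps)\,z^my^m.
\]
Each $z^j(-x)^{m-j}$ lies in $P^m$, so all coefficients of the left side belong to $P^mX$. The coefficient of $\eps^m$ on the right side is $uz^my^m$.
\end{proof}

\begin{remark}
Differentiating a relation with respect to generic coefficients is a familiar device. For $m=1$, the proof above is the standard first-order argument used in the study of general hyperplane sections (see \cite{Gr98}). In \cite[Lemma~3.3]{HM26}, following \cite{APP25}, several derivatives are taken, and the unwanted terms vanish because squares have zero derivative in characteristic two. Here the binomial combination removes them.
\end{remark}

We combine Lemma~\ref{lem:key} with a stabilizer argument of the kind used by Hou, Leung, and Xiang in their linear version of Kneser's theorem \cite{HLX02}.

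\begin{theorem}\label{thm:iso}
Suppose that $E/K$ is minimal. Let $V,X\subseteq E$ be nonzero subspaces, and let $m\geq1$.
\begin{enumerate}
\item If $(V^m:X)\neq0$, then
\[
 m(\dim VX-\dim X)\geq\min\{\dim X-1,\ e-\dim X\}.
\]
\item If $\dim(V^m:X)\geq2$, then
\[
 m(\dim VX-\dim X)\geq\min\{\dim X,\ e-\dim X\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Set $G=(V^m:X)$ and assume $G\neq0$. If $\dim V=1$, then $\dim X=\dim G=1$ and there is nothing to prove. Otherwise choose $P$ as in Lemma~\ref{lem:key}, and set $U=(X:P^m)$ and $\rho=\dim PX-\dim X$. Then $\rho\leq\dim VX-\dim X$. Since $GX\subseteq V^m$, Lemma~\ref{lem:key} gives
\[
 GU\cdot P^mX\subseteq UP^mV^m\subseteq P^mX.
\]
Thus $GU$ is contained in $F=(P^mX:P^mX)$. This is a $K$-subalgebra of the finite extension $E$, hence a field. By minimality, $F=E$ or $F=K$.

If $F=E$, then $P^mX=E$, and Lemma~\ref{lem:linear} gives $m\rho\geq e-\dim X$. If $F=K$, then $GU\subseteq K$. This forces $\dim U\leq1$, and it forces $U=0$ when $\dim G\geq2$. Lemma~\ref{lem:linear} gives $m\rho\geq\dim X-\dim U$, which proves both assertions.
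\end{proof}

The following consequence is not needed later. For $k=1$ it is the Cauchy--Davenport inequality for $A+A$.

\begin{corollary}\label{cor:prime}
Let $p$ be a prime, let $A\subseteq\ZZ/p\ZZ$ be nonempty, and let $k\geq1$. Then
\[
 k\bigl(|(k+1)A|-|kA|\bigr)\geq\min\{|kA|-1,\ p-|kA|\}.
\]
In particular, $\dfrac{|kA|-1}{k}\leq\dfrac{|(k+1)A|-1}{k+1}$ whenever $|kA|\leq\dfrac{p+1}2$.
\end{corollary}
\begin{proof}
The extension $E=\QQ(t)$ of $K=\QQ(t^p)$ has prime degree, so it is minimal. The line $Kt^a$ depends only on the class of $a$ modulo $p$, and $E$ is the direct sum of these $p$ lines. For $V=\sum_{a\in A}Kt^a$ we therefore have $\dim V^j=|jA|$ for all $j\geq1$. Apply Theorem~\ref{thm:iso}~(1) with $X=V^k$ and $m=k$.
\end{proof}

\section{Inequalities for \texorpdfstring{$h$}{h}-vectors}\label{sec:inequalities}

In this section, we apply the results of Section~\ref{sec:pencils} to the spaces $V^k$ and $\Omega_j$ of Section~\ref{sec:sections}. Note that $\dim V=1+h_1\geq2$.

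For Theorem~\ref{thm:A}~(3) we also use the linear Kneser theorem \cite{HLX02}. It states that nonzero subspaces $U,W$ of a finite separable extension $E/K$ satisfy $\dim UW\geq\dim U+\dim W-[F:K]$, where $F=(UW:UW)$. For a minimal extension it reads
\begin{equation}\label{eq:kneser}
 UW=E\qquad\text{or}\qquad\dim UW\geq\dim U+\dim W-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) Take $X=V^k$ and $m=k$. Then $1\in(V^m:X)$. By Lemma~\ref{lem:section}, we have $\dim VX-\dim X=h_{k+1}$ and
\[
 \dim X-1=h_1+\cdots+h_k,\qquad e-\dim X=h_{k+1}+\cdots+h_s.
\]
The assertion is now Theorem~\ref{thm:iso}~(1).

\smallskip
\noindent(2) Let $1\leq k<r$. Then $s-k\geq k+1$, so~\eqref{eq:stanley} gives $h_1+\cdots+h_k<h_{k+1}+\cdots+h_s$. By part~(1), $kh_{k+1}\geq h_1+\cdots+h_k$. Adding $k(h_1+\cdots+h_k)$ to both sides and dividing by $k(k+1)$ gives the required inequality between consecutive averages.

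\smallskip
\noindent(3) Take $X=\Omega_j$ and $m=i$, and choose $P$ as in Lemma~\ref{lem:key}. By~\eqref{eq:omega}, we have $PX\subseteq\Omega_{j-1}$, so $\dim PX-\dim X\leq h_j$. Set $U=(X:P^i)$. Lemma~\ref{lem:linear} gives
\begin{equation}\label{eq:two-bounds}
 \dim U\geq\dim X-ih_j,\qquad\dim P^iX\leq\dim X+ih_j.
\end{equation}
If $U=0$, then $\dim X\leq ih_j$. Since $j\leq s-i$, inequality~\eqref{eq:stanley} yields
\[
 H(i)\leq h_j+\cdots+h_s=h_j+\dim X\leq2ih_j.
\]
Suppose $U\neq0$. By Lemma~\ref{lem:key}, multiplication by a nonzero element of $P^i$ embeds $UV^i$ in $P^iX$. If $UV^i=E$, then $P^iX=E$, and so $H(i)\leq H(j)=e-\dim X\leq ih_j$. Otherwise \eqref{eq:kneser} and~\eqref{eq:two-bounds} give
\[
 H(i)-1\leq\dim P^iX-\dim U\leq2ih_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume $s\geq1$. The first family of inequalities is equivalent to Theorem~\ref{thm:A}~(2). For the second, let $\lceil s/2\rceil\leq j<s$, and take $X=\Omega_j$ and $m=s-j$. Then $X\neq0$ and $1\leq m\leq j$. Lemma~\ref{lem:trace} gives $\dim(V^m:X)\geq2$. In particular,
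\[
 \dim X\leq\dim V^m\leq\dim V^j=e-\dim X.
\]
By~\eqref{eq:omega}, we have $\dim VX-\dim X\leq h_j$. Theorem~\ref{thm:iso}~(2) therefore gives $(s-j)h_j\geq\dim X=h_{j+1}+\cdots+h_s$.
\end{proof}

\begin{example}
Hibi and Miyashita found a nearly Gorenstein monomial curve with $h$-vector $(1,4,7,6,6,3)$ \cite[Example~5.5]{HM26}. Its largest entry is not at position $\lceil s/2\rceil=3$, so Theorem~\ref{thm:B} cannot be strengthened to monotonicity of the entries on both sides of that position. The averages are $4,\ 11/2,\ 17/3$ from the left and $3,\ 9/2,\ 5$ from the right.
\end{example}

\begin{example}
The range in Theorem~\ref{thm:A}~(2) cannot be extended to the step from $k$ to $k+1$ when $s=2k$. The tensor product of $k$ copies of the coordinate ring of an elliptic normal curve of degree $n+2$ is a Gorenstein domain with $h$-polynomial $(1+nt+t^2)^k$. Here $h_{k+1}/h_k\to0$ as $n\to\infty$.

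Some hypothesis on the ground field is also needed. Let $K\subset F\subset E=F(\alpha)$ be fields with $[F:K]=f\geq2$ and $[E:F]=4$, and set $V=F+F\alpha$. The one-dimensional domain $\bigoplus_kV^k\tau^k$ over $K$ has $h$-vector $(1,2f-1,f,f)$, which violates Theorem~\ref{thm:A}~(1) for $k=1$.
\end{example}

\begin{remark}
In the proof of Theorem~\ref{thm:A}, the Cohen--Macaulay property serves only to identify $\dim V^k$ with $H(k)$. The same inequalities therefore hold for the first difference of the Hilbert function of the generic zero-dimensional linear section of any integral projective variety over $\kk$.
\end{remark}

\begin{remark}
Known tools give a weaker form of Theorem~\ref{thm:A}~(2). Let $2k<s$ and set $\alpha=H(k+1)/H(k)$. Lecouvey's linear Pl\"unnecke inequality \cite{Lec14} provides a nonzero subspace $U\subseteq V^k$ with $\dim UV^k\leq\alpha^k\dim U$. Together with~\eqref{eq:kneser}, this gives $\alpha^k\geq2-1/H(k)$. For large $H(k)$ the resulting bound on $\alpha$ is about $2^{1/k}$, whereas the sharp bound is about $1+1/k$. For $k\geq2$ the weaker bound does not imply that the averages increase.
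\end{remark}

\section{Monomial curves and sharpness}\label{sec:curves}

In this section, we prove Theorem~\ref{thm:C}. We write $[a,b]$ for the set of integers between $a$ and $b$, and we set $0A=\{0\}$. The first lemma turns the sizes of iterated sumsets into the $h$-vector of a Cohen--Macaulay domain.

\begin{lemma}\label{lem:curve}
Let $A$ be a finite set of nonnegative integers containing $0$ and $1$, and set $\ell=\max A$. Suppose that $[0,\ell]\subseteq mA$, and let $n>m$. Then
\[
 R=\kk\bigl[t^aw:\ a\in A\cup\{n\ell\}\bigr],
\]
graded by the exponent of $w$, is a two-dimensional Cohen--Macaulay domain. Its $h$-vector satisfies $h_0+\cdots+h_k=|kA\cap[0,n\ell-1]|$ for every $k\geq0$.
\end{lemma}
\begin{proof}
Set $z=t^{n\ell}w$. Since $(t^aw)^{n\ell}=z^aw^{n\ell-a}$, the domain $R$ is finite over the polynomial ring $\k_0:=\kk[w,z]$. Its fraction field is $\kk(t,w)$, so its rank over $\kk[w,z]$ is $n\ell$.

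For $x\geq0$, let $\nu(x)=\min\{k:x\in kA\}$. A monomial of $R$ outside $zR$ has the form $t^xw^k$ with $x\in kA$, and it lies in $wR$ unless $k=\nu(x)$. Suppose $x\geq n\ell$, and write $x=(n+q)\ell+b$ with $q\geq0$ and $0\leq b<\ell$. Then $\nu(x)\geq n+q$, whereas $\nu(x-n\ell)\leq q+m<n+q$. Hence $t^xw^{\nu(x)}\in zR$.

Thus the $n\ell$ monomials $t^xw^{\nu(x)}$ with $0\leq x<n\ell$ generate $R$ as a $\kk[w,z]$-module. Their number equals the rank, so they form a basis. Therefore $R$ is Cohen--Macaulay, and $h_k$ counts the basis elements of degree $k$.
\end{proof}

To obtain the extreme rays of the cone, we use a set whose sumsets are sparse for fewer than $m$ summands and are full intervals from then on.

\begin{proposition}\label{prop:rays}
Let $1\leq m<s$. There is a sequence of Cohen--Macaulay monomial curves of socle degree $s$ for which $(h_1,\ldots,h_s)$, suitably rescaled, converges to
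\[
 (\underbrace{0,\ldots,0}_{m-1},\,m,\,1,\ldots,1).
\]
Each of these curves satisfies $kh_{k+1}=h_1+\cdots+h_k$ for $m\leq k\leq s-2$.
\end{proposition}
\begin{proof}
For $N\geq2$, set $M=N^m$ and $\ell=2M$, and let
\[
 A_0=\{cN^i:\ 0\leq c<N,\ 0\leq i<m\}+\{0,M\},\qquad A=A_0\cup(\ell-A_0).
\]
Then $0,1\in A$, $\max A=\ell$, and $|A|\leq4mN$. Expansion in base $N$ shows that
\[
 mA_0\supseteq[0,M-1]+\{0,M,\ldots,mM\}\supseteq[0,mM].
\]
Since $A=\ell-A$, it follows that $mA=[0,m\ell]$. Hence $kA=[0,k\ell]$ for all $k\geq m$.

Apply Lemma~\ref{lem:curve} with $n=s$. The partial sums of the $h$-vector satisfy
\[
 H(k)\leq(4mN)^{m-1}\quad(k<m),\qquad H(k)=k\ell+1\quad(m\leq k<s),
\]
and $H(k)=s\ell$ for $k\geq s$. In particular $h_s=\ell-1>0$, so the socle degree is $s$, and the stated equalities hold. Dividing by $\ell=2N^m$ and letting $N\to\infty$ gives the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}~\textup{(1)}]
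By Theorem~\ref{thm:A}~(2), all the vectors in question lie in the stated cone. In the coordinates $a_k=(y_1+\cdots+y_k)/k$, this cone is given by $0\leq a_1\leq\cdots\leq a_r$. It is therefore generated by the $r$ vectors with $a_k=0$ for $k<m$ and $a_k=1$ for $k\geq m$, where $1\leq m\leq r$. In the coordinates $y_k$, these are the vectors $(0,\ldots,0,m,1,\ldots,1)$ with $m$ in position $m$. Since $s\geq2$, we have $r<s$. By Proposition~\ref{prop:rays}, each generator lies in the closed cone spanned by the truncated $h$-vectors.
\end{proof}

For a deep valley, the sumsets must grow sharply at $k$ summands and again at $k+2$, but not at $k+1$. We arrange this by covering a rectangular array of digits either by its rows or by its columns.

\begin{proof}[Proof of Theorem~\ref{thm:C}~\textup{(2)}]
Set $a=\lfloor k/2\rfloor$, $b=\lceil k/2\rceil$, and $D=a(a+2)+b$. Place $a(a+2)$ of the indices in $[0,D-1]$ in an array with $a$ rows and $a+2$ columns. Regard each of the remaining $b$ indices as a singleton. We call the rows, columns, and singletons \emph{blocks}.

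A list of blocks that omits both a row and a column misses their common index. Hence a list covers $[0,D-1]$ if and only if it contains all singletons together with all rows or all columns. The first option takes $k$ blocks and the second takes $k+2$.

For $N\geq2$, set $M=N^D$, $L=NM$, and $Z=\{0,M,2M,\ldots,L\}$. For a block $\beta$, let $S_\beta=\{\sum_{i\in\beta}c_iN^i:0\leq c_i<N\}$. Define
\[
 A_\beta=\begin{cases}S_\beta,&\text{if $\beta$ is a row},\\ S_\beta+Z,&\text{otherwise},\end{cases}
 \qquad A=\bigcup_\beta A_\beta,\qquad\ell=\max A.
\]
Then $0,1\in A$ and $L\leq\ell<L+M$. The set $jA$ is the union of the sums $A_{\beta_1}+\cdots+A_{\beta_j}$ over all lists of $j$ blocks, with repetitions allowed. In what follows, the implied constants depend only on $k$.

Consider a list of at most $k+1$ blocks that does not cover $[0,D-1]$. Every element of its sum has the form $cM+\sum_ic_iN^i$, where $0\leq c,c_i\leq(k+1)N$ and $c_i=0$ for an uncovered index $i$. All such lists together therefore contribute $O(N\cdot N^{D-1})=O(M)$ elements.

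No list of $k-1$ blocks is covering. Up to order, the only covering list of $k$ blocks consists of the rows and the singletons, and its sum is the interval $J=[0,bL+M-1]$. The covering lists of $k+1$ blocks are obtained from this one by adding an arbitrary block. The union of their sums is $J+A=[0,bL+M-1+\ell]$, because $0,\ell\in A$ and $\ell\in J$. Finally, the sum for the list of columns and singletons is $[0,(k+2)L+M-1]$. Thus
\begin{align*}
 |(k-1)A|&=O(M), & |kA|&=bL+O(M),\\
 |(k+1)A|&=(b+1)L+O(M), & |(k+2)A|&\geq(k+2)L.
\end{align*}

Since $[0,\ell]\subseteq J\subseteq kA$, we may apply Lemma~\ref{lem:curve} with $m=k$ and $n=k+3$. For $j\leq k+2$ we have $jA\subseteq[0,n\ell-1]$, so $H(j)=|jA|$. Hence
\[
 h_k=bL+O(M),\qquad h_{k+1}=L+O(M),\qquad h_{k+2}\geq(a+1)L-O(M).
\]
As $a+1\geq b$ and $L/M=N$, the ratio $\min\{h_k,h_{k+2}\}/h_{k+1}$ tends to $b=\lceil k/2\rceil$ as $N\to\infty$.
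\end{proof}

\begin{thebibliography}{AKOPP26}

\bibitem[AKOPP26]{AKOPP26}
K.~A. Adiprasito, E.~Katz, R.~Oba, S.~A. Papadakis, and V.~Petrotou,
\emph{Frobenius identities for the volume map on Cohen--Macaulay rings},
arXiv:2605.02479 (2026).

\bibitem[APP25]{APP25}
K.~A. Adiprasito, S.~A. Papadakis, and V.~Petrotou,
\emph{Lattice polytopes and semigroup algebras: generic Lefschetz properties and Parseval--Rayleigh identities},
preprint (2025).

\bibitem[BH98]{BH98}
W.~Bruns and J.~Herzog,
\emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[F26]{F26}
L.~Ferroni,
\emph{Unimodality shenanigans in Ehrhart theory},
arXiv:2609.10513 (2026).

\bibitem[Gr98]{Gr98}
M.~L. Green,
\emph{Generic initial ideals},
in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 119--186.

\bibitem[GKR07]{GKR07}
K.~Gyarmati, S.~Konyagin, and I.~Z. Ruzsa,
\emph{Double and triple sums modulo a prime},
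in: Additive combinatorics, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 271--277.

\bibitem[GMR10]{GMR10}
K.~Gyarmati, M.~Matolcsi, and I.~Z. Ruzsa,
\emph{A superadditivity and submultiplicativity property for cardinalities of sumsets},
Combinatorica \textbf{30} (2010), 163--174.

\bibitem[Har82]{Har82}
J.~Harris,
\emph{Curves in projective space}, with the collaboration of D.~Eisenbud,
Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem[HHS19]{HHS19}
J.~Herzog, T.~Hibi, and D.~I. Stamate,
\emph{The trace of the canonical module},
Israel J. Math. \textbf{233} (2019), 133--165.

\bibitem[H89]{H89}
T.~Hibi,
\emph{Flawless $O$-sequences and Hilbert functions of Cohen--Macaulay integral domains},
J. Pure Appl. Algebra \textbf{60} (1989), 245--251.

\bibitem[HM26]{HM26}
T.~Hibi and S.~Miyashita,
\emph{Standard graded nearly Gorenstein Ehrhart rings have unimodal $h$-vectors},
arXiv:2611.31151 (2026).

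\bibitem[HLX02]{HLX02}
X.-D. Hou, K.~H. Leung, and Q.~Xiang,
\emph{A generalization of an addition theorem of Kneser},
J. Number Theory \textbf{97} (2002), 1--9.

\bibitem[Lec14]{Lec14}
C.~Lecouvey,
\emph{Pl\"unnecke and Kneser type theorems for dimension estimates},
Combinatorica \textbf{34} (2014), 331--358.

\bibitem[Lev96]{Lev96}
V.~F. Lev,
\emph{Structure theorem for multiple addition and the Frobenius problem},
J. Number Theory \textbf{58} (1996), 79--88.

\bibitem[NR93]{NR93}
G.~Niesi and L.~Robbiano,
\emph{Disproving Hibi's conjecture with CoCoA or projective curves with bad Hilbert functions},
in: Computational algebraic geometry, Progr. Math. 109, Birkh\"auser, 1993, 195--201.

\bibitem[S78]{S78}
R.~P. Stanley,
\emph{Hilbert functions of graded algebras},
Adv. Math. \textbf{28} (1978), 57--83.

\bibitem[S89]{S89}
R.~P. Stanley,
\emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry},
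Ann. New York Acad. Sci. \textbf{576} (1989), 500--535.

\bibitem[S91]{S91}
R.~P. Stanley,
\emph{On the Hilbert function of a graded Cohen--Macaulay domain},
J. Pure Appl. Algebra \textbf{73} (1991), 307--314.

\end{thebibliography}

\end{document}
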